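\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}

\title[Ricci Curvature and Mean Value Sets]{Comparison and Dilation Theorems for Riemannian Manifolds via the Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp comparison theorems for mean value sets under a lower bound on the Ricci curvature. When the Ricci curvature is nonnegative, the obstacle problem defines dilations of arbitrary bounded open sets, and we show that these satisfy the P\'olya--Szeg\H{o} inequality. This yields a Bishop--Gromov theorem for the perimeter of mean value sets and, in Euclidean space, a flow proof of the Faber--Krahn inequality. We also characterize nonnegative Ricci curvature by averages over mean value sets.
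\end{abstract}
\maketitle

\section{Introduction}

A Euclidean ball plays two roles. It is the set of points within a given distance of its center, and it is a set over which harmonic functions average to their central value. On a Riemannian manifold these roles separate. Geodesic balls keep the first, and the theorems of Bishop and Gromov describe how they respond to Ricci curvature. Following an idea of Caffarelli \cite{C} developed by Blank and Hao \cite{BH}, Benson, Blank, and LeCrone \cite{BBL} showed that the second role is taken over by the \emph{mean value sets} $D_x[t]=\{u>0\}$, where $u\ge0$ is the compactly supported solution of the obstacle problem
\[
\Delta u=\chi_{\{u>0\}}-t\delta_x .
\]
The set $D_x[t]$ has volume $t$. The introduction of \cite{BBL} ends by proposing that the properties of these sets be related to those of the manifold. The present paper does this for Ricci curvature.

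The most precise earlier results concern surfaces. Hedenmalm and Shimorin \cite{HS} proved that mean value sets on simply connected analytic surfaces of nonpositive curvature are smooth discs. Gustafsson and Roos \cite{GR}, who construct the sets by partial balayage and call them harmonic balls, proved that on a surface they agree with geodesic balls only when the curvature is constant. In higher dimensions, Criado del Rey \cite{CR} used them to separate points of minimal Green energy. Deng \cite{D} recently bounded, up to a universal constant, the perimeter of the partial balayage of a hypersurface in a manifold with $\Ric\ge0$ and Euclidean volume growth. The obstacle to a sharp theory is that free boundaries can be singular and can change topology as they move.

Let $\M$ be a complete $n$-manifold with $\Ric\ge(n-1)K$. Let $V(r)$ be the volume of a ball of radius $r$ in the simply connected space of constant curvature $K$. Call $r>0$ \emph{admissible} if $V(r)<|\M|$, and set
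\[
D_x(r):=D_x[V(r)].
\]
(In \cite{BBL} the normalization is $t=r^n$.) We write $P$ for perimeter and $\eta_s(E)$ for the open $s$-neighborhood of $E$. Our first theorem says that every part of the free boundary moves with speed at least one.

\begin{theo}[Comparison Theorem]\label{Comp}
Let $\Ric\ge(n-1)K$ with $K\in\R$, and let $r<R$ be admissible. Then
\begin{itemize}
\item[(A)] $B_x(r)\subset D_x(r)$ and $\eta_{R-r}(D_x(r))\subset D_x(R)$,
\item[(B)] $P(D_x(r))\le V'(r)$, and
\item[(C)] if equality holds in \textup{(B)}, then $D_x(r)=B_x(r)$ and this ball is isometric to the model ball.
\end{itemize}
\end{theo}

For $K=0$ much more is true, and the point $x$ can be replaced by a set. Let $E$ be bounded and open, and let $\lambda>1$ satisfy $\lambda^n|E|<|\M|$. The \emph{dilation} of $E$ by $\lambda$ is $\Phi_\lambda E:=\{u>0\}$, where $u\ge0$ has compact support and
\begin{equation}\label{dil}
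\Delta u=\chi_{\{u>0\}}-\lambda^n\chi_E .
\end{equation}
We put $\Phi_1E=E$. The set $\Phi_\lambda E$ has volume $\lambda^n|E|$, and harmonic functions have the same average over $E$ and $\Phi_\lambda E$. The maps $\Phi_\lambda$ form a semigroup, and $\Phi_\lambda D_x(r)=D_x(\lambda r)$. This semigroup is the weak form of the Hele-Shaw squeezing flow, whose normal velocity is the length of the gradient of the torsion function. We dilate a function $f\ge0$ by dilating its level sets:
\[
\{\Phi_\lambda f>c\}=\Phi_\lambda\{f>c\}.
\]
Let $\Lambda(E)$ be the first Dirichlet eigenvalue of $E$ and $T(E)$ its torsional rigidity. Our main theorem is the following.

\begin{theo}[Dilation Theorem]\label{Dil}
Let $\Ric\ge0$, let $E$ be bounded and open, and let $\lambda>1$.
\begin{itemize}
\item[(A)] If $\eps>0$ and $\lambda^n|\eta_\eps(E)|<|\M|$, then
\[
\eta_{\lambda\eps}(\Phi_\lambda E)\subset\Phi_\lambda(\eta_\eps(E)).
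\]
\end{itemize}
Suppose also that $\M$ is noncompact, so that $|\M|=\infty$.
\begin{itemize}
\item[(B)] If $f\ge0$ is Lipschitz with compact support, then so is $\Phi_\lambda f$, and
\[
\int|\nabla\Phi_\lambda f|^p\le\lambda^{n-p}\int|\nabla f|^p\qquad(1\le p<\infty).
\]
\item[(C)] The quantities $\lambda^{1-n}P(\Phi_\lambda E)$ and $\lambda^2\Lambda(\Phi_\lambda E)$ are nonincreasing in $\lambda\ge1$, and $\lambda^{-n-2}T(\Phi_\lambda E)$ is nondecreasing.
\end{itemize}
\end{theo}

Thus a manifold with $\Ric\ge0$ carries a canonical continuous rearrangement, although it may have no symmetries at all. One consequence is that its Faber--Krahn profile $v^{2/n}\inf\{\Lambda(E):|E|=v\}$ is nonincreasing in $v$. Every part of the theorem is an equality for Euclidean balls and radial decreasing functions.

To our knowledge the theorem is new even in $\R^n$. Huang, Li, Xie, and Yang \cite{HLXY} proved the Saint-Venant inequality for convex domains by mean curvature flow. They also found a nonlocal flow which increases the normalized torsional rigidity, left its convergence open, and asked whether the Faber--Krahn inequality has any proof by a geometric flow. Theorem \ref{Dil} gives such a proof for all bounded open sets; see Remark \ref{FK}. We do not address their questions about monotonicity along curvature flows.

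For mean value sets we obtain an analogue of the Bishop--Gromov theorem.

\begin{theo}[Monotonicity of the Perimeter]\label{BG}
Let $\M$ be noncompact with $\Ric\ge0$, and let $\theta=\lim_{r\to\infty}|B_x(r)|/(\omega_nr^n)$. Then
\[
r\longmapsto\frac{P(D_x(r))}{n\omega_nr^{n-1}}
\]
is nonincreasing. It tends to $1$ as $r\downarrow0$ and to $\theta^{1/n}$ as $r\to\infty$.
\end{theo}

The limit at infinity is the smallest possible, in view of Brendle's inequality \cite{Br} for bounded sets in such manifolds:
\begin{equation}\label{iso}
P(E)\ge n(\theta\omega_n)^{1/n}|E|^{(n-1)/n}.
\end{equation}
So the mean value sets about any point exhaust $\M$ while their isoperimetric ratio decreases to the optimal one.

Finally, mean value sets detect the sign of the curvature. With the normalization $K=0$, let $\A_rf(x)$ be the average of $f$ over $D_x(r)$.

\begin{theo}[Characterization of Nonnegative Ricci Curvature]\label{Char}
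If $\Ric\ge0$, then for every admissible $r$ and every $f\in C_c^\infty(\M)$, the function $\A_rf$ is locally Lipschitz and
\begin{equation}\label{BE}
|\nabla\A_rf|^2\le\A_r(|\nabla f|^2)\quad\text{almost everywhere.}
\end{equation}
Conversely, suppose each point of a complete manifold has a neighborhood on which \eqref{BE} holds for all $f$ and all small $r$. Then $\Ric\ge0$.
\end{theo}

The corresponding characterization by the heat semigroup is in von Renesse and Sturm \cite{RS}, where averages over geodesic spheres give only an asymptotic criterion as $r\downarrow0$. The Wasserstein contraction of the porous medium flow \cite{OW} is another close relative of \eqref{BE}.

Our proofs use no regularity theory for the free boundary. We build subsolutions of the obstacle problem by convolving a solution with a radial profile. The calculations draw on two-point maximum principles, as in Andrews and Xiong \cite{AX}, and on Borell's use of square roots in the Brunn--Minkowski inequality for torsion \cite{Bo}. In $\R^n$, inclusions like Theorem \ref{Dil}(A) are called smoothing properties \cite{BS}. Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK} proved that they imply the P\'olya--Szeg\H{o} inequality, and our passage from (A) to (B) adapts that principle.

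\section{Setting, Notation, and the Key Estimate}

The following notation is in force throughout:
\[
\begin{array}{ll}
\M & \text{a smooth complete connected $n$-manifold without boundary, $n\ge2$}\\
d,\ d_x & \text{the distance, and the distance from $x$}\\
|S|,\ \omega_n & \text{the volume of $S$, and of the unit ball in $\R^n$}\\
\sn & \text{the solution of $\sn''+K\sn=0$, $\sn(0)=0$, $\sn'(0)=1$}\\
V(r) & n\omega_n\int_0^r\sn^{n-1}\\
H(r) & V''(r)/V'(r)=(n-1)\sn'(r)/\sn(r)\\
G_B\mu & \text{the Dirichlet Green potential of $\mu$ in a smooth domain $B$}\\
q_\Omega & \text{the torsion function: $q_\Omega\in W^{1,2}_0(\Omega)$, $\Delta q_\Omega=-1$ in $\Omega$}\\
\Lambda(\Omega) & \inf\,\int|\nabla f|^2\big/\int f^2\\
T(\Omega) & \sup\,(\int f)^2\big/\int|\nabla f|^2
\end{array}
\]
In the last two lines $f$ ranges over nonzero nonnegative Lipschitz functions vanishing outside $\Omega$. We extend $G_B\mu$ and $q_\Omega$ by zero. If $\Omega$ is bounded and $|\Omega|<|\M|$, then a Sobolev inequality holds in $W_0^{1,2}(\Omega)$, and so $q_\Omega$ is bounded.

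\begin{rmk}[Barriers]\label{Bar}
We use the following standard consequence of Calabi's maximum principle \cite{Ca}. Let $v$ be continuous and $F$ smooth on an open set. Suppose that at each point $z$, some smooth function touching $v$ from below has Laplacian at least $F(z)$ at $z$. Then $\Delta v\ge F$ in the sense of distributions.
\end{rmk}

Our barriers come from the next lemma, which is valid on the cut locus as well.

\begin{lem}[Key Estimate]\label{KE}
Let $\Ric\ge(n-1)K$, and let $\gamma:[0,\ell]\to\M$ be a unit speed minimizing geodesic from $y$ to $z\ne y$. Let $\Pi$ be parallel transport from $y$ to $z$, and put $e=\gamma'(\ell)$. Let $j$ be smooth on $[0,\ell]$ with $j(0)=b$ and $j(\ell)=1$. Then near $z$ there are a smooth map $Y$ and a smooth function $L$ with
\[
Y(z)=y,\qquad L(z)=\ell,\qquad L(z')\ge d(Y(z'),z'),
\]
such that at $z$, for every $\psi$ which is smooth near $y$,
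\begin{gather*}
\nabla(\psi\circ Y)=b\,\Pi\nabla\psi(y),\qquad \Delta(\psi\circ Y)=b^2\Delta\psi(y),\\
\nabla L=(1-b)e,\qquad \Delta L\le(n-1)\int_0^\ell\big(j'^2-Kj^2\big).
\end{gather*}
If $b=0$, then $Y$ is constant.
\end{lem}

\begin{proof}
For small $\xi\in T_z\M$, let $\xi(\tau)$ be its parallel extension along $\gamma$. The curve $\tau\mapsto\exp_{\gamma(\tau)}(j(\tau)\xi(\tau))$ ends at $z'=\exp_z\xi$. Let $Y(z')$ be its initial point and $L(z')$ its length. In normal coordinates $Y$ is $b$ times an isometry, which gives the first line. The first variation formula gives $\nabla L$. The endpoints move along geodesics, so the trace of the second variation formula is
\[
\Delta L=\int_0^\ell\big((n-1)j'^2-j^2\Ric(\gamma',\gamma')\big).\qedhere
\]
\end{proof}

When $K=0$ and $j$ is affine, the lemma gives at $z$
\begin{equation}\label{Lsq}
\nabla(L^2)=2(1-b)\ell e,\qquad\Delta(L^2)\le2n(1-b)^2.
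\end{equation}
If $y=z$, we take $Y(\exp_z\xi)=\exp_z(b\xi)$ and $L^2=(1-b)^2|\xi|^2$. Then \eqref{Lsq} and the formulas for $\psi\circ Y$ remain true with $\ell=0$.

\section{Preliminaries on the Obstacle Problem}

The facts in this section are essentially standard (compare \cite{BBL,D,GR,GS}), but we need them on possibly collapsed noncompact manifolds. A \emph{source} is a measure $\mu$ with $\mu(\M)<|\M|$ which is either a point mass $t\delta_x$ or a bounded density $f\ge0$ with compact support. We seek a continuous, compactly supported $u=u_\mu:\M\to[0,\infty]$ such that
\begin{equation}\label{OP}
0\le\Delta u+\mu\le1\ \text{ in }\M,\qquad\Delta u+\mu=1\ \text{ in }\{u>0\}.
\end{equation}
Away from the pole, if there is one, $u$ belongs to $W^{2,p}_{loc}$ for all $p<\infty$. In particular $\Delta u=0$ almost everywhere on $\{u=0\}$.

\begin{lem}[Comparison Principle]\label{CP}
Let $u$ solve \eqref{OP}, and let $v\ge0$ be continuous with compact support.
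\begin{itemize}
\item[(a)] If $\Delta v\ge1-\mu$ in $\{v>0\}$, then $v\le u$. When $\mu=t\delta_x$, it is enough that $\Delta v\ge1$ in $\{v>0\}\setminus\{x\}$ and $\limsup_{z\to x}v(z)/u(z)\le1$.
\item[(b)] If $\Delta v\le1-\mu$ in $\M$, then $u\le v$.
\end{itemize}
In particular $u_\mu$ is unique and increases with $\mu$.
\end{lem}

\begin{proof}
In (a), the function $(v-u)_+$ is subharmonic away from the pole. At the pole it is of smaller order than the Green's function, so the singularity is removable. Having compact support, it is a constant $c$. If $c>0$, then $\M$ is compact and $v=u+c>0$. Hence $\Delta u\ge1-\mu$ everywhere, and integration contradicts $\mu(\M)<|\M|$. In (b), $(u-v)_+$ is constant for the same reason. If it were positive, then $u>0$ everywhere, and we would have the same contradiction.
\end{proof}

\begin{lem}[Existence]\label{Ex}
If $\Ric\ge(n-1)K$, then $u_\mu$ exists for every source $\mu$.
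\end{lem}

\begin{proof}
First let $\mu=f$. If $\M$ is compact, minimize $\int|\nabla u|^2+2(1-f)u$ over $u\ge0$, as in \cite{GR}. The functional is coercive because $\int(1-f)>0$.

Otherwise, let $u_i$ minimize the same functional with zero boundary values on $\N_i$, where $\{\N_i\}$ is an exhaustion by smooth bounded domains. Then $u_i$ satisfies \eqref{OP} in $\N_i$. Its outer normal derivative is nonpositive, so $|\{u_i>0\}|\le\int f$. Fix a member $\N$ of the exhaustion with $\supp f\subset\N$ and $|\N|>\int f$. Each $u_i$ vanishes somewhere in $\N$. The inhomogeneous Harnack inequality therefore gives $u_i\le C$ on $\overline\N$ for large $i$, and the maximum principle gives the same bound everywhere.

By Laplacian comparison there is $c=c(n,K)>0$ with $\Delta(c\,d_y^2)\le1$ on every ball $B_y(1)$. Suppose $u_i(y)>0$ and $d(y,\N)\ge1$. The maximum principle for $u_i-c\,d_y^2$ on $B_y(1)\cap\{u_i>0\}$ gives $y'\in\partial B_y(1)$ with $u_i(y')\ge u_i(y)+c$. This nondegeneracy step can be repeated at most $C/c$ times. So the $u_i$ are supported in a fixed compact set, and $u_i$ solves \eqref{OP} for large $i$.

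If $f=\lambda^n\chi_E$ with $E$ open and $\lambda>1$, then $u_f$ is strictly superharmonic in $E$ and hence positive there. Thus $E\subset\Phi_\lambda E$, and \eqref{dil} holds.

For a small point mass $t_0\delta_x$ we use the construction of \cite[Lemma 4.1]{BBL}. One solves the problem with zero boundary values in a small ball $B\ni x$. The solution is at most $t_0G_B\delta_x$, so nondegeneracy forces it to vanish near $\partial B$ when $t_0$ is small. For $t>t_0$ the solution is then
\begin{equation}\label{semi}
u_{t\delta_x}=\frac t{t_0}\,u_{t_0\delta_x}+u_f,\qquad f=\frac t{t_0}\,\chi_{D_x[t_0]},
\end{equation}
as one sees by adding the two equations.
\end{proof}

The construction for small masses needs no curvature bound. It places $D_x[t]$ inside a prescribed ball $B$ for all small $t$, uniformly for $x$ in a compact subset of $B$.

If $h$ is smooth near $\overline{D_x[t]}$, then testing the equation gives the mean value formula
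\begin{equation}\label{MV}
\int_{D_x[t]}h-t\,h(x)=\int u_{t\delta_x}\Delta h.
\end{equation}
By uniqueness, \eqref{semi} holds whenever $0<t_0<t<|\M|$, and a similar identity holds for sets. Together with \eqref{dil}, these identities give
\[
\Phi_\lambda D_x[t]=D_x[\lambda^nt],\qquad\Phi_\kappa\Phi_\lambda E=\Phi_{\kappa\lambda}E,\qquad|\Phi_\lambda E|=\lambda^n|E|.
\]
The set $\Phi_\lambda E$ increases with both $E$ and $\lambda$. If $f_i\uparrow f$, then the $u_{f_i}$ increase and, by the $W^{2,p}$ bounds, converge uniformly to a solution for $f$. Hence
\begin{equation}\label{below}
f_i\uparrow f\quad\text{implies}\quad\{u_{f_i}>0\}\uparrow\{u_f>0\}.
\end{equation}

\begin{lem}[Moving the Source]\label{Move}
Let $\mu,\mu'$ be sources supported in a smooth bounded domain $B$ with $\partial B\neq\emptyset$. Suppose that $\int h\,d\mu\le\int h\,d\mu'$ for every positive harmonic $h$ on $B$, and that $u_{\mu'}>\sup q_B$ on $\partial B$. Then $\{u_\mu>0\}\subset\{u_{\mu'}>0\}$.
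\end{lem}

\begin{proof}
We have $\Delta G_B\mu=\hat\mu-\mu$ for a measure $\hat\mu$ on $\partial B$, and the first hypothesis gives $\hat\mu\le\hat\mu'$. The function $u_{\mu'}-G_B\mu'+q_B$ is superharmonic in $B$, so the second hypothesis gives $u_{\mu'}-G_B\mu'>0$ on $\overline B$. Thus $v=u_{\mu'}-G_B\mu'+G_B\mu$ is nonnegative, has the same positivity set as $u_{\mu'}$, and satisfies $\Delta v\le1-\mu$. Now apply Lemma \ref{CP}(b).
\end{proof}

The same superharmonicity shows that for any source supported in such a domain,
\begin{equation}\label{low}
u_\mu\ge G_B\mu-q_B.
\end{equation}

\section{The Comparison Theorem}

In this section $\Ric\ge(n-1)K$ and $x$ is fixed. Write $u_r$ for the solution with source $V(r)\delta_x$. In the model space this solution is $U_r(d_x)$, where
\[
U_r(a)=\int_a^r\frac{V(r)-V(\tau)}{V'(\tau)}\,d\tau\quad(0\le a\le r),\qquad U_r(a)=0\quad(a\ge r).
\]
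The function $U_r$ decreases from $\infty$ to $0$ on $[0,r]$. It satisfies $U_r''+HU_r'=1$ on $(0,r)$, and $U_r(a)\sim(r-a)^2/2$ as $a\uparrow r$. Define $\sigma:\M\to[0,r]$ by
\[
u_r=U_r(\sigma).
\]
Then $D_x(r)=\{\sigma<r\}$, and $\sigma$ vanishes only at $x$.

\begin{lem}[Two-Point Inequality]\label{TP}
If $r\le R$ are admissible, then
\[
u_R(z)\ge U_R\big(\sigma(y)+d(y,z)\big)\qquad\text{for all }y\in D_x(r),\ z\in\M.
\]
\end{lem}

\begin{proof}
The function $u_r$ is smooth on $D_x(r)\setminus\{x\}$. Let $\delta>0$ be a regular value, and define $\rho$ on the compact set $F=\{u_r\ge\delta\}$ by $u_r-\delta=U_r(\rho)$ and $0\le\rho\le r$. Put
\[
w(z)=\min_{y\in F}\big(\rho(y)+d(y,z)\big),\qquad v=U_R(w).
\]
We will show that $v\le u_R$. The lemma follows on letting $\delta\downarrow0$ through regular values.

Where $0<\rho<r$, the equation $\Delta u_r=1$ reads
\begin{equation}\label{rho}
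\Delta\rho=H(\rho)|\nabla\rho|^2+\frac{1-|\nabla\rho|^2}{U_r'(\rho)}.
\end{equation}
Fix $z\ne x$ with $w(z)<R$, let $y$ attain the minimum, and put $\ell=d(y,z)$. We cannot have $u_r(y)=\delta$. In that case $\nabla u_r(y)\ne0$, and moving $y$ a small distance $\tau$ along this gradient would lower $\rho$ by at least $c\sqrt\tau$ while raising $d(y,z)$ by at most $\tau$. Two cases remain.

\emph{Case 1: $\ell=0$.} Minimality gives $s:=|\nabla\rho(z)|\le1$, and $U_R(\rho)$ touches $v$ from below at $z$. By \eqref{rho}, at $z$ we have
\[
\Delta U_R(\rho)=s^2+(1-s^2)\frac{U_R'(\rho)}{U_r'(\rho)}=s^2+(1-s^2)\frac{V(R)-V(\rho)}{V(r)-V(\rho)}\ge1.
\]

\emph{Case 2: $\ell>0$.} Put $a=\rho(y)$, so that $a+\ell=w(z)<R$. Apply Lemma \ref{KE} with $j(\tau)=\sn(a+\tau)/\sn(a+\ell)$. The function $\phi=\rho\circ Y+L$ touches $w$ from above at $z$.

Suppose $y\ne x$. For small $\tau>0$ the smooth function $\rho+d_{\gamma(\tau)}$ has a local minimum at $y$, so $\nabla\rho(y)=\gamma'(0)$. Then $\Delta\rho(y)=H(a)$ by \eqref{rho}. Since $j'^2-Kj^2=(jj')'$, at $z$ we obtain $\nabla\phi=e$ and
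\[
\Delta\phi\le b^2H(a)+\big(H(a+\ell)-b^2H(a)\big)=H(w(z)).
\]
If $y=x$, then $a=b=0$ and $\phi=L$, and again $\nabla\phi=e$ and $\Delta\phi\le H(w(z))$. Since $U_R'<0$, the function $U_R(\phi)$ touches $v$ from below at $z$, and there
\[
\Delta U_R(\phi)\ge U_R''+HU_R'=1.
\]

By Remark \ref{Bar}, $\Delta v\ge1$ in $\{v>0\}\setminus\{x\}$. It remains to examine the pole. Since $w\le d_x$, the minimizer $y$ tends to $x$ as $z\to x$. Let $\Gamma$ be the radial Euclidean fundamental solution. If $n\ge3$, then $u_r\sim V(r)\Gamma(d_x)$ and $U_r(a)\sim V(r)\Gamma(a)$ at the pole. Hence $\rho\sim d_x$, and $w\sim d_x$ by the triangle inequality. If $n=2$, the two expansions hold with bounded errors, so $\rho$ and $w$ are comparable to $d_x$. In both cases $v\sim V(R)\Gamma(d_x)\sim u_R$. Lemma \ref{CP}(a) now gives $v\le u_R$.
\end{proof}

Taking $R=r$ shows that $\sigma$ is $1$-Lipschitz. This sharp gradient estimate is the counterpart of Colding's estimate for the Green's function \cite{Co}.

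\begin{lem}[Volume of Boundary Layers]\label{Layer}
The function
\[
J(a)=\frac{|\{a<\sigma<r\}|}{V(r)-V(a)},\qquad0\le a<r,
\]
is nonincreasing, with $J(0)=1$ and $P(D_x(r))\le V'(r)J(a)$ for all $a$. If $J\equiv1$, then $|\nabla\sigma|=1$ on $D_x(r)\setminus\{x\}$.
\end{lem}

\begin{proof}
Let $m(a)$ be the numerator. The critical points of $u_r$ in $D_x(r)$ form a null set because $\Delta u_r=1$. By the coarea formula, $m$ is absolutely continuous and $-m'(a)=\int_{\{\sigma=a\}}|\nabla\sigma|^{-1}$. For a regular value $a$, the divergence theorem gives
\[
\int_{\{\sigma=a\}}|\nabla u_r|=V(r)-|\{\sigma<a\}|=m(a).
\]
Equivalently, $\int_{\{\sigma=a\}}|\nabla\sigma|=V'(a)J(a)$. Therefore, for almost every $a$,
\[
J'(a)=-\frac1{V(r)-V(a)}\int_{\{\sigma=a\}}\Big(\frac1{|\nabla\sigma|}-|\nabla\sigma|\Big)\le0.
\]
This proves the monotonicity and the last assertion.

The Lipschitz functions $\min\{1,(r-\sigma)/(r-a)\}$ converge to $\chi_{D_x(r)}$ in $L^1$ as $a\uparrow r$, and their total variations are at most $m(a)/(r-a)$. Lower semicontinuity gives $P(D_x(r))\le V'(r)\lim_{a\uparrow r}J(a)$.
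\end{proof}

\begin{proof}[Proof of Theorem \ref{Comp}]
Lemma \ref{TP} with $y=x$ gives
\begin{equation}\label{ball}
u_r\ge U_r(d_x),
\end{equation}
so $B_x(r)\subset D_x(r)$. If $y\in D_x(r)$ and $d(y,z)<R-r$, the same lemma gives $u_R(z)>0$. This proves (A). Part (B) is Lemma \ref{Layer} with $a=0$.

Equality in (B) forces $J\equiv1$, and so $|\nabla\sigma|=1$. The flow line of $-\nabla\sigma$ from a point $z\in D_x(r)\setminus\{x\}$ then has unit speed and reaches $x$ at time $\sigma(z)<r$. Thus $D_x(r)=B_x(r)$ and $|B_x(r)|=V(r)$. The equality case of Bishop's theorem gives (C).
\end{proof}

\section{The Dilation Theorem}

From now on $K=0$, and $\Ric\ge0$ unless we say otherwise. A general set has no model solution with which it can be compared. We therefore prove (A) for small dilations, with an error which does not depend on the regularity of the set, and then iterate.

\subsection{Small Dilations}
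Write $S_h=\Phi_{(1+h)^{1/n}}$.

\begin{lem}[One Step]\label{Step}
Let $\Omega$ be bounded and open with $|\Omega|<|\M|$, and let $\eps_0>0$. There is a constant $C=C(\Omega,\eps_0)\ge1$ with the following property. Let $0<h<C^{-2}$ and $h'=h/(1-C\sqrt h)$. If $\eps\ge\eps_0$, and $E$ is an open set with $S_hE\subset\Omega$ and $(1+h')|\eta_\eps(E)|<|\M|$, then
\[
\eta_{(1+h/n)\eps}(S_hE)\subset S_{h'}(\eta_\eps(E)).
\]
\end{lem}

\begin{proof}
Take $f\in C_c^\infty(E)$ with $0\le f\le1+h$, and let $u=u_f$. On $\{u>0\}$ this function is smooth and $\Delta u=1-f$. It vanishes outside $\Omega$ and satisfies $\Delta u\ge-h$, so $u\le hq_\Omega\le C_0h$ with $C_0=\sup q_\Omega$. Let $\delta>0$ be a regular value of $u$, and put $F=\{u\ge\delta\}$. By \eqref{below}, it suffices to prove that
\begin{equation}\label{goal}
\eta_{(1+h/n)\eps}(F)\subset S_{h'}(\eta_\eps(E)).
\end{equation}
We may assume that $F$ is not empty.

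Put $k=h/n$ and $W_0(\ell)=\sqrt{k((1+k)\eps^2-\ell^2)}$. Then $W_0(\eps)=k\eps$ and $W_0'(\eps)=-1$. We continue $W_0$ past $\eps$ by its tangent line:
\[
W(\ell)=\begin{cases}W_0(\ell),&0\le\ell\le\eps,\\ (1+k)\eps-\ell,&\ell\ge\eps.\end{cases}
\]
The function $W$ is $C^1$ with $-1\le W'\le0$, and $W\ge W_0$ wherever $W_0$ is defined. Let $\alpha=\sqrt{2(u-\delta)}$ on $F$, and set
\[
w(z)=\max_{y\in F}\big(\alpha(y)+W(d(y,z))\big),\qquad v=\tfrac12w_+^2.
\]
Then $v$ is continuous, has compact support, and is positive on the left side of \eqref{goal}.

Fix $z$ with $w(z)>0$, let $y$ attain the maximum, and put $\ell=d(y,z)$. At points of $\{u=\delta\}$ the function $\alpha$ grows like a square root in the direction $\nabla u$, while $W$ is Lipschitz. Hence $u(y)>\delta$, and $\alpha$ is smooth and positive near $y$. In each case below we find a smooth $\phi$ touching $w$ from below at $z$. Then $\phi^2/2$ touches $v$ from below, and we estimate its Laplacian at $z$.

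\emph{Case 1: $\ell>\eps$.} Apply Lemma \ref{KE} with $j$ affine and $b=0$, and take $\phi=\alpha(y)+(1+k)\eps-L$. Then $|\nabla\phi|=1$ and $\Delta\phi\ge-(n-1)/\ell$. Since $w(z)\le\sqrt{2C_0h}+k\eps$,
\[
\Delta(\phi^2/2)\ge1-\frac{(n-1)w(z)}{\eps}\ge1-C\sqrt h,\qquad C:=1+\frac{(n-1)\sqrt{2C_0}}{\eps_0}.
\]

For the other cases suppose $\ell\le\eps$, and put $s=-W'(\ell)=k\ell/W(\ell)\le1$. As in Lemma \ref{TP}, maximality gives $\nabla\alpha(y)=-s\gamma'(0)$; if $\ell=0$, this means $\nabla\alpha(y)=0$. Consequently $\alpha\Delta\alpha=\Delta u-s^2$ at $y$. Take $j$ affine with $b\in[0,1]$, and let
\[
\phi=\alpha\circ Y+\psi,\qquad\psi=W_0(L).
\]
By \eqref{Lsq}, at $z$ we have $\nabla\psi=-(1-b)se$ and
\[
\psi\Delta\psi+|\nabla\psi|^2=-\tfrac k2\Delta(L^2)\ge-h(1-b)^2.
\]
It follows that $|\nabla\phi|=s$ and
\begin{equation}\label{main}
\Delta(\phi^2/2)\ge s^2+w(z)\Big(b^2\,\frac{\Delta u(y)-s^2}{\alpha(y)}-(1-b)^2\,\frac{h+s^2}{W(\ell)}\Big).
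\end{equation}

\emph{Case 2: $\ell\le\eps$ and $y\notin\supp f$.} Here $\Delta u(y)=1$. Choose $b=1$. Since $w(z)\ge\alpha(y)$ and $s\le1$, \eqref{main} gives $\Delta(\phi^2/2)\ge1$.

\emph{Case 3: $\ell\le\eps$ and $y\in\supp f$.} Here $\Delta u(y)\ge-h$. Choose $b=\alpha(y)/w(z)$, so that $1-b=W(\ell)/w(z)$. The bracket in \eqref{main} is at least $-(h+s^2)/w(z)$, and so $\Delta(\phi^2/2)\ge-h$.

Case 3 occurs only when $z$ lies in $Z=\{d(\cdot,\supp f)\le\eps\}$. Since $E$ is open, $Z$ is a compact subset of $\eta_\eps(E)$. Choose a smooth $\zeta$ with $\chi_Z\le\zeta\le\chi_{\eta_\eps(E)}$. By the three cases and Remark \ref{Bar}, the function $\tilde v=v/(1-C\sqrt h)$ satisfies
\[
\Delta\tilde v\ge1-(1+h')\zeta\ge1-(1+h')\chi_{\eta_\eps(E)}\quad\text{in }\{\tilde v>0\}.
\]
Lemma \ref{CP}(a) gives $\{v>0\}\subset S_{h'}(\eta_\eps(E))$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dil}\textup{(A)}]
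Take $\Omega=\Phi_\lambda(\eta_\eps(E))$ and $\eps_0=\eps$. Fix $1<\kappa<\lambda$, and for a large integer $N$ define $h$ by $(1+h)^N=\kappa^n$. Since $h'/h\to1$ as $N\to\infty$, we may assume that $(1+h')^N\le\lambda^n$. We claim that
\[
\eta_{(1+h/n)^i\eps}(S_h^iE)\subset S_{h'}^i(\eta_\eps(E))\qquad(0\le i\le N).
\]
This is trivial for $i=0$. Suppose it holds for some $i<N$. Then $S_h^{i+1}E\subset\Omega$, and $1+h'$ times the volume of the left side is at most $|\Omega|$. So Lemma \ref{Step} applies to $S_h^iE$, and monotonicity of $S_{h'}$ gives the claim for $i+1$.

Since $(1+h/n)^N\ge\kappa$, the case $i=N$ gives $\eta_{\kappa\eps}(\Phi_\kappa E)\subset\Omega$. Now let $\kappa\uparrow\lambda$ and use \eqref{below}.
\end{proof}

\subsection{Rearrangement of Functions}

\begin{proof}[Proof of Theorem \ref{Dil}\textup{(B)} and \textup{(C)}]
For continuous $f\ge0$ with compact support, define
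\[
\Phi_\lambda f(z)=\sup\big(\{0\}\cup\{c>0:z\in\Phi_\lambda\{f>c\}\}\big).
\]
By \eqref{below} this function has the required level sets. Hence $\int(\Phi_\lambda f)^p=\lambda^n\int f^p$ for all $p>0$.

Let $f$ be $M$-Lipschitz. Then $\eta_\ell\{f>c\}\subset\{f>c-M\ell\}$, so (A) shows that $\Phi_\lambda f$ is $(M/\lambda)$-Lipschitz. For $1<p<\infty$ and $p'=p/(p-1)$, consider the Hopf--Lax operators
\[
Q_\tau f(z)=\sup_y\big(f(y)-c_\tau(d(y,z))\big),\qquad c_\tau(\ell)=\frac{\ell^{p'}}{p'\tau^{p'-1}}.
\]
We have $\eta_\ell\{f>c\}\subset\{Q_\tau f>c-c_\tau(\ell)\}$. For $c>c_\tau(\ell)$, part (A) therefore gives
\[
\eta_{\lambda\ell}\{\Phi_\lambda f>c\}\subset\{\Phi_\lambda Q_\tau f>c-c_\tau(\ell)\}.
\]
Since $c_\tau(\ell)=c_{\lambda^p\tau}(\lambda\ell)$, this says that $Q_{\lambda^p\tau}\Phi_\lambda f\le\Phi_\lambda Q_\tau f$. Integrating,
\[
\int\big(Q_{\lambda^p\tau}\Phi_\lambda f-\Phi_\lambda f\big)\le\lambda^n\int(Q_\tau f-f).
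\]
For any Lipschitz $f\geq0$ with compact support, the quotients $(Q_\tau f-f)/\tau$, $0<\tau<1$, are uniformly bounded and supported in a fixed compact set. They converge to $|\nabla f|^p/p$ wherever $f$ is differentiable. Dividing by $\tau$ and letting $\tau\downarrow0$ proves (B) for $p>1$. Letting $p\downarrow1$ proves it for $p=1$.

If $f$ vanishes outside $E$, then $\Phi_\lambda f$ vanishes outside $\Phi_\lambda E$. So (B) with $p=2$ gives
\[
\Lambda(\Phi_\lambda E)\le\lambda^{-2}\Lambda(E),\qquad T(\Phi_\lambda E)\ge\lambda^{n+2}T(E).
\]
For the perimeter, note that for bounded open sets $E_1,E_2$,
\[
|\Phi_\lambda E_1\setminus\Phi_\lambda E_2|\le|\Phi_\lambda(E_1\cup E_2)|-|\Phi_\lambda E_2|=\lambda^n|E_1\setminus E_2|.
\]
If $P(E)<\infty$, choose compactly supported Lipschitz functions $0\le f_i\le1$ with $f_i\to\chi_E$ in $L^1$ and $\int|\nabla f_i|\to P(E)$. Applying the last display to their level sets shows that $\Phi_\lambda f_i\to\chi_{\Phi_\lambda E}$ in $L^1$. Then (B) and lower semicontinuity give $P(\Phi_\lambda E)\le\lambda^{n-1}P(E)$. The semigroup property turns these three inequalities into (C).
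\end{proof}

\begin{rmk}[A Flow Proof of the Faber--Krahn Inequality]\label{FK}
Let $E\subset B_0(R_0)\subset\R^n$ be open with $|E|=\omega_nr^n$, and put $E_\lambda=\lambda^{-1}\Phi_\lambda E$. Then $|E_\lambda|=|E|$, and $\Lambda(E_\lambda)$ is nonincreasing by (C). It is classical that these sets become round (compare \cite{GS}), and the part we need is short. The function
\[
v=\frac1{|E|}\int_EU_{\lambda r}(|\cdot-y|)\,dy
\]
satisfies $\Delta v\le1-\lambda^n\chi_E$. By Lemma \ref{CP}(b), $E_\lambda\subset B_0(r+R_0/\lambda)$. Hence $E_\lambda\to B_0(r)$ in measure, and
\[
\Lambda(E)\ge\Lambda(E_\lambda)\ge\Lambda(B_0(r+R_0/\lambda))\longrightarrow\Lambda(B_0(r)).
\]
The same flow proves the Saint-Venant inequality $T(E)\le T(B_0(r))$. Neither proof uses Schwarz symmetrization or the sharp isoperimetric inequality.
\end{rmk}

\section{Results for Mean Value Sets under Nonnegative Ricci Curvature}

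\subsection{The Perimeter at Large Scales}

\begin{proof}[Proof of Theorem \ref{BG}]
Monotonicity follows from Theorem \ref{Dil}(C), since $D_x(\lambda r)=\Phi_\lambda D_x(r)$. The ratio is at most $1$ by Theorem \ref{Comp}. As $r\downarrow0$ the sets shrink to $x$, so the Euclidean isoperimetric inequality in normal coordinates shows that the ratio tends to $1$.

Let $\pi_\infty$ be the limit as $r\to\infty$. By \eqref{iso}, $\pi_\infty\ge\theta^{1/n}$. Suppose that $\pi_\infty>\theta^{1/n}$. Put $t=\omega_nr^n$, and consider the normalized rearrangement
\[
u_r^*(s)=r^{-2}\inf\{c:|\{u_r>c\}|\le st\},\qquad0<s<1.
\]
Lemma \ref{Layer} gives $J\ge\pi_\infty$, that is,
\[
|\{u_r>U_r(a)\}|\le t\big(1-\pi_\infty(1-(a/r)^n)\big).
\]
Since $U_r(a)=r^2U_1(a/r)$, for all $r$ and all $s\in(1-\pi_\infty,1)$ we get
\begin{equation}\label{Psi}
u_r^*(s)\le\Psi(s):=U_1\Big(\big(1-\tfrac{1-s}{\pi_\infty}\big)^{1/n}\Big).
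\end{equation}
Note that $\Psi(s)\sim(1-s)^2/(2n^2\pi_\infty^2)$ as $s\uparrow1$.

\emph{Case 1: $\theta>0$.} We use Talenti's argument \cite{T}. Let $m(c)=|\{u_r>c\}|$. The flux through $\{u_r=c\}$ is $t-m(c)$, so the Cauchy--Schwarz inequality gives $P(\{u_r>c\})^2\le-m'(c)(t-m(c))$ for almost every $c$. Inserting \eqref{iso} and integrating,
\[
u_r^*(s)\le\Theta(s):=\frac{\theta^{-2/n}}{n^2}\int_s^1(1-\tau)\tau^{2/n-2}\,d\tau,\qquad\int_0^1\Theta=\frac{\theta^{-2/n}}{2(n+2)}.
\]
As $s\uparrow1$ we have $\Theta(s)\sim(1-s)^2/(2n^2\theta^{2/n})$, so $\Psi<\Theta$ near $1$. By \eqref{Psi}, it follows that $\sup_r\int_0^1u_r^*<\int_0^1\Theta$.

On the other hand, testing the equation for $u_r$ with $d_x^2$ and using $\Delta d_x^2\le2n$ gives $2n\int u_r\ge\int_{D_x(r)}d_x^2$. Thus
\[
\int_0^1u_r^*=\frac1{tr^2}\int u_r\ge\frac1n\int_0^\infty a\Big(1-\frac{|B_x(ar)|}t\Big)_+da.
\]
By Fatou's lemma, the lower limit of the right side as $r\to\infty$ is at least $\frac1n\int_0^\infty a(1-\theta a^n)_+\,da=\int_0^1\Theta$. This is a contradiction.

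\emph{Case 2: $\theta=0$.} Fix $1-\pi_\infty<s'<s<1$ and $\beta>0$ with $(1+\beta)^{n+3}s\le1$. Given $a>0$, let $E=B_x(a)$ and $E'=\eta_{\beta a}(E)$. Then $|E'|\le(1+\beta)^n|E|$ by Bishop--Gromov. The Cheng--Yau estimate \cite{CY} says that $|\nabla\log h|\le C_n/R$ on $B_x(R)$ for positive harmonic $h$ on $B_x(2R)$. So there is a smooth bounded domain $B\supset\overline{E'}$ whose positive harmonic functions vary by a factor of at most $1+\beta$ on $E'$.

Define $\lambda$ by $\lambda^n|E|=(1+\beta)st$. For large $t$, Lemma \ref{Move} gives
\[
D_x[st]\subset\Phi_\lambda E,\qquad\Phi_\lambda E'\subset D':=D_x[t/(1+\beta)].
\]
Its hypothesis on $\partial B$ holds by \eqref{low}, applied in a domain larger than $B$. By Theorem \ref{Dil}(A), $B_z(\lambda\beta a)\subset D'$ for every $z\in D_x[st]$. By \eqref{semi}, $u_r$ dominates a nonnegative function whose Laplacian is $-\beta$ on $D'$. Comparing that function with $\beta((\lambda\beta a)^2-d_z^2)/2n$ gives $u_r(z)\ge\beta^3\lambda^2a^2/2n$. Therefore, for large $r$,
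\[
\Psi(s')\ge u_r^*(s')\ge\frac{\beta^3}{2n}\Big(\frac{s\,\omega_na^n}{|B_x(a)|}\Big)^{2/n}.
\]
The right side is unbounded as $a\to\infty$, which is again a contradiction.
\end{proof}

\subsection{The Averaging Operators}

\begin{proof}[Proof of Theorem \ref{Char}]
Assume $\Ric\ge0$, and put $F(x,t)=t^{-1}\int_{D_x[t]}f$.

\emph{Step 1: Moving the center.} Fix $(x_0,t_0)$. By \eqref{ball}, there is a small ball $B$ about $x_0$ such that $u_{t\delta_x}>\sup q_B$ on $\partial B$ for all $(x,t)$ near $(x_0,t_0)$. Let $x\neq y$ be near $x_0$, and put $\ell=d(x,y)$. Positive harmonic functions on $B$ satisfy $h(y)\le(1+C\ell)h(x)$, and likewise with $x$ and $y$ exchanged. After enlarging $C$, Lemma \ref{Move} and Theorem \ref{Comp}(A) give
\begin{equation}\label{sand}
D_-\subset D_y[t]\subset\subset D_+,\qquad D_\pm=D_x[t_\pm],\quad t_\pm=(1\pm C\ell)t.
\end{equation}
In particular $F$ is locally Lipschitz in $(x,t)$, and so is the average of $|\nabla f|^2$.

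\emph{Step 2: The layer $D_+\setminus D_-$.} Fix $x$, and let $t$ be a continuity point of the nondecreasing function $t\mapsto q_{D_x[t]}(x)$. Write $q_\pm=q_{D_\pm}$ and $u_\pm=u_{t_\pm\delta_x}$. Green's identity gives
\[
\int u_\pm=t_\pm q_+(x)-\int_{D_\pm}q_+,\qquad\int u_-=t_-q_-(x)-\int q_-.
\]
These identities need no boundary regularity, since away from $x$ all the functions involved belong to the appropriate space $W_0^{1,2}$. By \eqref{semi} and the maximum principle,
\[
u_+-u_-\ge\frac{t_+-t_-}{t_-}\,(u_-+q_-).
\]
Integrating and using the three identities, we find as $y\to x$ that
\begin{equation}\label{thin}
\int_{D_+\setminus D_-}q_+\le(t_+-t_-)\big(q_+(x)-q_-(x)\big)=o(\ell).
\end{equation}

\emph{Step 3: Harmonic replacement.} Let $h$ be harmonic in $D_+$ with $h-f\in W^{1,2}_0(D_+)$. Then $|h|\le\sup|f|$ and $|f-h|\le q_+\sup|\Delta f|$. By \eqref{MV}, \eqref{sand}, and \eqref{thin},
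\[
F(y,t)-F(x,t)=h(y)-h(x)+o(\ell).
\]
Interior estimates, which are uniform in $y$, give $|h(y)-h(x)|\le\ell|\nabla h(x)|+O(\ell^2)$. Bochner's formula shows that $|\nabla h|^2$ is subharmonic. Hence \eqref{MV} and Dirichlet's principle yield
\[
|\nabla h(x)|^2\le\frac1t\int_{D_x[t]}|\nabla h|^2\le\frac1t\int_{D_+}|\nabla f|^2.
\]
Letting $y\to x$, we obtain
\[
\limsup_{y\to x}\frac{|F(y,t)-F(x,t)|^2}{d(x,y)^2}\le\frac1t\int_{D_x[t]}|\nabla f|^2.
\]
For each $x$ this holds for all but countably many $t$. By Fubini's theorem, \eqref{BE} holds for almost every $r$. Both $\A_rf$ and $\A_r(|\nabla f|^2)$ depend continuously on $r$, locally uniformly on $\M$, so \eqref{BE} holds for every admissible $r$.

\emph{Step 4: The converse.} Suppose $\Ric_x(\xi,\xi)<0$ for some $\xi\in T_x\M$. Take a smooth $\psi$ with $\nabla\psi(x)=\xi$ and $\nabla^2\psi(x)=0$, and let $h$ be harmonic in $B_x(a)$ with boundary values $\psi$. Since $\Delta\psi(x)=0$, Schauder estimates give $\nabla h(x)\to\xi$ and $\nabla^2h(x)\to0$ as $a\downarrow0$. For small $a$, Bochner's formula then gives $\Delta|\nabla h|^2<0$ on a smaller ball $B$ about $x$. Choose $f\in C_c^\infty(\M)$ equal to $h$ on $B$. For all small $r$ and all $y$ near $x$ we have $D_y(r)\subset\subset B$. By \eqref{MV}, $\A_rf=f$ and $\A_r(|\nabla f|^2)<|\nabla f|^2$ near $x$. This contradicts \eqref{BE}.
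\end{proof}

\begin{thebibliography}{99}
\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019).
\bibitem{BBL} B. Benson, I. Blank, and J. LeCrone, \emph{Mean value theorems for Riemannian manifolds via the obstacle problem}, arXiv:1704.07518.
\bibitem{BGGK} G. Bianchi, R. J. Gardner, P. Gronchi, and M. Kiderlen, \emph{The P\'olya--Szeg\H{o} inequality for smoothing rearrangements}, arXiv:2206.09833.
\bibitem{BH} I. Blank and Z. Hao, \emph{The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators}, Comm. Anal. Geom. 23 (2015).
\bibitem{Bo} C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. 272 (1985).
\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{BS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000).
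\bibitem{C} L. A. Caffarelli, \emph{The Obstacle Problem}, Lezioni Fermiane, Pisa, 1998.
\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958).
\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).
\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem{CR} J. G. Criado del Rey, \emph{On the separation distance of minimal Green energy points on compact Riemannian manifolds}, arXiv:1901.00779.
\bibitem{D} Q. Deng, \emph{An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature}, arXiv:2612.02235.
\bibitem{GR} B. Gustafsson and J. Roos, \emph{Partial balayage on Riemannian manifolds}, arXiv:1605.03102.
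\bibitem{GS} B. Gustafsson and M. Sakai, \emph{Properties of some balayage operators, with applications to quadrature domains and moving boundary problems}, Nonlinear Anal. 22 (1994).
\bibitem{HS} H. Hedenmalm and S. Shimorin, \emph{Hele-Shaw flow on hyperbolic surfaces}, J. Math. Pures Appl. 81 (2002).
\bibitem{HLXY} Y. Huang, Q. Li, S. Xie, and H. Yang, \emph{A flow approach to the monotonicity of shape functionals}, arXiv:2502.09485.
\bibitem{OW} F. Otto and M. Westdickenberg, \emph{Eulerian calculus for the contraction in the Wasserstein distance}, SIAM J. Math. Anal. 37 (2005).
\bibitem{RS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{T} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
\end{thebibliography}

\end{document}
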